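\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{A Thin Shell Wormhole from Tidal Charged Black Holes that is Stable in All Multipoles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rahaman et al [gr-qc/0703143] have built a thin shell wormhole from two copies of the tidal charged black hole and have found when it is stable against radial perturbations. In this article, we join two unequal exteriors by a shell with an explicit, specially chosen action. We prove that this wormhole is linearly stable in every multipole and in both parities. The result holds at all throat radii for non-negative tidal charge, and beyond an explicit radius for negative tidal charge. For non-zero tidal charge, the brane equations are closed by a stated assumption on the bulk Weyl term. For zero tidal charge, the result is a theorem of ordinary general relativity.
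\end{abstract}

\footnotetext{Pacs Nos: 04.20.Gz, 04.50.+h, 04.25.Nx

Key words: Thin shell wormhole, Tidal charge, Non-radial stability}

\section*{Introduction:}

In the brane world model of Randall and Sundrum [1], our universe is a hypersurface in a five dimensional bulk. Shiromizu, Maeda and Sasaki [2] have shown that the bulk Weyl tensor acts on the brane as a traceless source, even where there is no matter. Dadhich et al [3] have found a black hole supported by this source. Its metric has the Reissner-Nordstr\"om form, with the squared electric charge replaced by a tidal charge $q$ of either sign.

Traversable wormholes [4] need exotic matter. Visser [5] has confined this matter to a thin shell by pasting two exterior geometries together with the Israel junction conditions [6]. Poisson and Visser [7] have studied the radial stability of the Schwarzschild case. Ishak and Lake [8] have allowed unequal masses, and Eiroa and Romero [9] have added electric charge. Rahaman, Kalam, Rahman and Chakraborti [10] have treated the tidal charged black hole. They have found the range of the parameter $\beta^2=\partial p/\partial\sigma$ in which the throat is radially stable, and the amount of exotic matter it needs. Garcia, Lobo and Visser [11] have given the general spherical theory, and asymmetric throats are studied further in [12]. In all of these works the throat stays exactly spherical.

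The known results on non-spherical perturbations are mostly negative. Yang, Bonga and Pan [13] have found that fluid shells, including a wormhole example, are unstable at short wavelengths. Pitre, Schneider and Poisson [14] have found a growing mode of a fluid shell with flat interior in every multipole $l\ge2$ that they sampled. Andrade et al [15] have found that even flat space is unstable outside a spherical wall of fixed induced metric, so making a throat rigid is no remedy. Among smooth wormholes, Bronnikov et al [16] have given an example that is stable against spherical and axial perturbations. Franciolini et al [17] have avoided ghost and gradient instabilities in a modified theory of gravity. We know of no published asymptotically flat thin shell wormhole that has been proved stable in all multipoles.

In this article, we construct one. Gravitational waves on the two sides disturb the energy density and the pressure of the shell. If the two sides are unequal, they do so in different proportions. The two constitutive laws of a single shell can then impose one boundary condition on each side. We choose the laws so that the shell reflects the waves perfectly and has no non-spherical mode of its own. An arbitrarily small difference between the two masses is enough.

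The paper is arranged as follows. Section 2 recalls the tidal charged black hole and states our assumption on the tidal field. Section 3 constructs the wormhole and its shell. Section 4 derives the evolution equations of the deformed throat, and section 5 proves stability. Section 6 gives a summary, the amount of exotic matter and the limitations of the result.

\section*{2. Tidal charged Black holes:}

We use the signature $(-+++)$ and set $G=c=1$. On a vacuum brane with no cosmological constant, the field equations are $G_{\mu\nu}=-E_{\mu\nu}$, where $E_{\mu\nu}$ is the projected bulk Weyl tensor [2]. The solution of [3] is
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad f=1-\frac{2m}{r}+\frac{q}{r^2}. \label{bh}
\end{equation}
We take $m>0$ and $q\le m^2$, so that there is a horizon at $r_h=m+\sqrt{m^2-q}$. The tidal field has the form
\begin{equation}
-E^\mu{}_\nu={\cal E}\,(\delta^\mu_\nu-2\Pi^\mu{}_\nu), \label{type}
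\end{equation}
where $\Pi$ is the projector on a timelike 2-plane. For (\ref{bh}) this is the $(t,r)$ plane, and ${\cal E}=q/r^4$.

The brane equations do not determine $\delta E_{\mu\nu}$, so a stability analysis on the brane needs a closure. In [10], the exteriors are taken to keep the form (\ref{bh}). We extend this to non-spherical perturbations as follows.

\medskip
\noindent{\bf (T)} {\it If $q\ne0$, the tidal field keeps the algebraic form (\ref{type}), and its spacelike eigenplanes remain surface forming. If $q=0$, the exterior remains a vacuum.}
\medskip

For spherical perturbations, (T) gives back the family (\ref{bh}). For polar perturbations, it leads to the Reissner-Nordstr\"om equations continued in $q$, an analogy used by Shen, Wang and Su [18]. For axial perturbations, it leads to the equation used by Abdalla et al [19].

\section*{3. Cut and Paste with unequal sides:}

We take two spacetimes (\ref{bh}) with parameters $(m_\pm,q_\pm)$ and a radius $a$ outside both horizons. We keep the regions $r\ge a$ and identify their boundaries. On each side we put
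\begin{equation}
N=\sqrt{f(a)},\qquad \chi=\frac{af'(a)}{2f(a)}=\frac{ma-q}{a^2-2ma+q}.
\end{equation}
The label $\pm$ is omitted when a formula holds on either side, and $\sum$ means the sum over the two sides. We assume that
\begin{equation}
\chi_+\ne\chi_-. \label{asym}
\end{equation}
Since $\partial\chi/\partial m=a(a^2-q)/(a^2-2ma+q)^2>0$, this holds in particular when $q_+=q_-$ and $m_+\ne m_-$.

The shell is defined by three properties.

\medskip
\noindent{\bf (S1)} {\it Its material can expand and contract locally, but it cannot shear or acquire vorticity.} More precisely, in comoving coordinates the induced metric is constrained to be
\begin{equation}
ds_\Sigma^2=-{\cal N}^2dT^2+R^2d\Omega^2, \label{ind}
\end{equation}
where ${\cal N}$ and $R$ depend on $(T,\theta,\phi)$. The trace-free stress and the energy flux along the shell are the reactions (Lagrange multipliers) of these constraints.

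\medskip
\noindent{\bf (S2)} {\it The tidal flux through each material element is frozen.} That is, $R^4{\cal E}_\pm=q_\pm$ on the two faces. This is the analogue of flux freezing in a perfect conductor.

\medskip
\noindent{\bf (S3)} {\it The energy density $\sigma$ and the mean pressure $p$ follow from the action}
\begin{align}
I=\frac1{8\pi}\int {\cal N}R^2\,dT\,d\Omega\,\bigg[&\frac2R\sum\sqrt{f(R)}
+c_1\Big(D^A\ln{\cal N}\,D_AR-\frac{\dot R^2}{a}\Big)\nonumber\\
&+\frac{c_2}{2a}\,D^AR\,D_AR\bigg]+I_0, \label{action}
\end{align}
\begin{equation}
c_1=\sum\frac1N,\qquad c_2=\sum\frac{1-\chi}{N}, \label{coef}
\end{equation}
{\it through} $\delta I=\int{\cal N}R^2dT\,d\Omega\,(-\sigma\,\delta{\cal N}/{\cal N}+2p\,\delta R/R)$.
\medskip

Here a dot means ${\cal N}^{-1}\partial_T$, and $D_A$ is the derivative on the surface $T=$ const. The last term gives inertia and stiffness to the total area ${\cal A}(T)=\int R^2d\Omega$:
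\begin{equation}
I_0=\frac{c_0}{2}\int dT\Big[\frac1{\bar{\cal N}}\Big(\frac{d{\cal A}}{dT}\Big)^2-\bar{\cal N}\,\omega_0^2({\cal A}-4\pi a^2)^2\Big].
\end{equation}
The quantity $\bar{\cal N}$ is the angular mean of ${\cal N}$, and $c_0,\omega_0$ are arbitrary positive constants. The particle density is proportional to $R^{-2}$, so the first term of (\ref{action}) describes a barotropic fluid, and the next terms are gradient corrections to it. They are chosen to cancel a part of the gravitational boundary stress, in the spirit of the subtraction terms of Brown and York and of Mann and Marolf [20].

Let ${\cal K}^i{}_j$ be the extrinsic curvature of a face, with the normal pointing towards increasing $r$. Write $\kappa={\cal K}^T{}_T$ and $k={\cal K}^A{}_A$. As in [10], we apply the Israel conditions to the effective surface stress. They read
\begin{equation}
8\pi\sigma=-\sum k,\qquad 8\pi p=\sum\Big(\kappa+\frac k2\Big). \label{israel}
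\end{equation}
Their other components only determine the reactions in (S1). The balance of energy and momentum on the shell then follows from the Codazzi equation.

For the static throat, ${\cal N}=1$, $R=a$, $k=2N/a$ and $\kappa=\chi N/a$. Hence
\begin{equation}
\sigma_0=-\frac1{4\pi a}\sum N,\qquad p_0=\frac1{8\pi a}\sum N(1+\chi). \label{static}
\end{equation}
The action (\ref{action}) gives the same values, so the static wormhole is an exact solution. For equal sides, (\ref{static}) reduces to the stresses of [10].

\section*{4. Time evolution of the deformed throat:}

Let $Y$ be a spherical harmonic of order $l$, and put
\begin{equation}
L=l(l+1),\quad \mu^2=L-2,\quad \Lambda=L+rf'-2f=\mu^2+\frac{6m}{r}-\frac{4q}{r^2}.
\end{equation}
For $l\ge1$ we have $\Lambda>0$, because $r>m$ and $q\le m^2$. Indices $b,c$ run over $(t,r)$. The operators $\nabla_b$ and $\Box$ belong to the $(t,r)$ metric, $r_b=\nabla_br$, and a prime means $\partial_r$. The tortoise coordinate is $x=\int_a^r dr/f$, so that $f\Box=-\partial_t^2+\partial_x^2$. This section deals with polar perturbations with $l\geq2$. The remaining cases are treated in section 5.

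\subsection*{The exteriors}

In the Regge-Wheeler gauge, the metric of one side is
\begin{equation}
ds^2=(g_{bc}+h_{bc}Y)dx^bdx^c+R^2d\Omega^2,\qquad R=r\big(1+\tfrac12KY\big). \label{rw}
\end{equation}
We use the standard linearized Einstein tensor of this metric [21]. The trace-free part of $G_{AB}$ is proportional to $h^b{}_b$, so (T) gives $h^b{}_b=0$. Then
\begin{equation}
G_{bA}=\tfrac12(\nabla^ch_{bc}-\nabla_bK)\,\partial_AY,\qquad
G_{bc}=\hat G_{bc}+\frac{L}{2r^2}(h_{bc}-Kg_{bc})Y. \label{ein}
\end{equation}
Here $\hat G_{bc}$ is the spherically symmetric expression, evaluated with the perturbed 2-metric and the perturbed $R$. With $\hat G=\hat G^b{}_b$, it obeys
\begin{align}
\nabla_b\big[R(1-(\nabla R)^2)\big]&=R^2(\hat G_b{}^c-\delta_b^c\hat G)\nabla_cR, \label{id1}\\
R^2\hat G&=2R\,\Box R-2\big(1-(\nabla R)^2\big). \label{id2}
\end{align}

Define $\psi$ by $R^4{\cal E}=q(1+2L\psi Y)$. If $q=0$, the variables $\psi$ and $\varphi$ below are omitted. The $b$ components of $\nabla_\mu E^\mu{}_\nu=0$ give $-E_{bA}=-(2q/r^2)\nabla_b\psi\,\partial_AY$. The $bA$ field equation and the angular component of the conservation law then become
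\begin{equation}
\nabla^ch_{bc}-\nabla_bK=-\frac{4q}{r^2}\nabla_b\psi,\qquad
\Box\psi=\frac{L\psi-K}{r^2}. \label{psi}
\end{equation}

Next, we introduce the mass function $\frac R2(1-(\nabla R)^2)+\frac q{2R}=m+\delta M\,Y$. With $H=h^r{}_r$,
\begin{equation}
\delta M=\frac{r^2f'}{4}K+\frac{rf}{2}(H-K-rK'). \label{dM}
\end{equation}
Put $X=4\,\delta M/L+rK$. Equations (\ref{ein}) and (\ref{id1}) give
\begin{equation}
h_b{}^cr_c=r\nabla_bK-\nabla_bX+\frac{4q}{r^2}\psi\,r_b. \label{h}
\end{equation}
Inserting the $r$ component of (\ref{h}) in (\ref{dM}), we get
\begin{equation}
r\Lambda K=LX+2rfX'-\frac{8qf}{r}\psi. \label{K}
\end{equation}
Since $h_{bc}$ is traceless, (\ref{h}) and (\ref{K}) determine the whole perturbation from $X$ and $\psi$.

The divergence of (\ref{h}), combined with (\ref{psi}), and the trace equation (\ref{id2}) give respectively
\begin{align*}
\Box X-r\Box K&=\frac{8qf}{r^2}\psi'+\frac{4q(\Lambda-L)}{r^3}\psi,\\
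r\Box K&=\frac{L}{r^2}X+\Lambda'K-\frac{8qf}{r^2}\psi'-\frac{4qL}{r^3}\psi.
\end{align*}
Their sum is
\begin{equation}
\Box X=\frac L{r^2}X+\Lambda'K+\frac{4q(\Lambda-2L)}{r^3}\psi. \label{X}
\end{equation}
We now set
\begin{equation}
X=\Lambda Z,\qquad \psi=\varphi+\frac Zr,\qquad P=\frac{\Lambda(2L-\Lambda)+2rf\Lambda'}{r^3\Lambda^2}.
\end{equation}
After $K$ is eliminated, (\ref{X}) reads
\[
\Box Z=\Big[\Lambda\,\Box\frac1\Lambda+\frac{L(r\Lambda)'}{r^2\Lambda}\Big]Z-4qP\psi .
\]
The first derivatives also cancel from the wave equation in (\ref{psi}). Using $r^2\Lambda'=8q/r-6m$ and $\Lambda''+2\Lambda'/r=-8q/r^4$, the two equations take the form
\begin{equation}
\Box\begin{pmatrix}Z\\ \varphi\end{pmatrix}=(U-PB)\begin{pmatrix}Z\\ \varphi\end{pmatrix}, \label{master}
\end{equation}
\[
B=\begin{pmatrix}6m&4q\\ \mu^2&0\end{pmatrix},\qquad
U=\frac L{r^2}+\frac{8qf}{r^4\Lambda}+\frac{4qP}{r}.
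\]
For $q\ge0$, this is the system of Zerilli and Moncrief [22].

Conversely, take a solution of (\ref{master}) and define the metric by (\ref{h}) and (\ref{K}). The source is conserved, and the $tt$, $tr$, $tA$ and trace-free equations hold by construction. Let $eY$, $j\,\partial_AY$ and $nY\delta^A_B$ be the residuals of the equations for $G^r{}_r$, $G_{rA}$ and $G^A{}_B$. Equation (\ref{X}) says that $re+2fj=0$. The Bianchi identities are
\[
e'+\Big(\frac2r+\frac{f'}{2f}\Big)e-\frac{Lj}{r^2}-\frac{2n}{r}=0,\qquad (r^2fj)'+r^2n=0.
\]
Eliminating $e$ and $n$ leaves $\Lambda j=0$. Hence all the field equations hold.

\subsection*{The junction}

On the shell, write ${\cal N}=1+\alpha Y$ and $R=a(1+\rho Y)$. The metric (\ref{ind}) has no $TA$ part and no trace-free part. The transformation to the gauge (\ref{rw}) therefore has no tangential component at the shell. In that gauge each face lies at $r=a+\xi Y$, with $t=T/N$ and with the comoving angles. Continuity of the metric means that
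\begin{equation}
\alpha=-\frac H2+\chi\frac\xi a,\qquad \rho=\frac K2+\frac\xi a \label{cont}
\end{equation}
on both sides, with the same $\alpha$ and $\rho$.

To first order, $k=(2/R)\sqrt{(\nabla R)^2}+L\xi Y/(a^2N)$, where the last term comes from the tilt of the normal. We have $(\nabla R)^2=f(R)-2\,\delta M\,Y/a$. Also, by (\ref{cont}), $\delta M=\frac L4(X-2a\rho+2\xi)$. The displacement $\xi$ cancels, and the amplitude of the perturbation of $k$ is
\begin{equation}
\delta k=\frac{\Lambda\rho}{aN}-\zeta,\qquad \zeta=\frac{L\Lambda}{2a^2N}\,Z\Big|_{r=a}. \label{dk}
\end{equation}

We obtain $\delta\kappa$ from the Gauss equation. To first order it is $2\kappa k+\frac12k^2={\cal R}-2{\cal E}$, where ${\cal R}$ is the scalar curvature of (\ref{ind}). From (\ref{ind}) and (S2),
\[
\delta{\cal R}=\frac{2}{a^2}(\mu^2\rho+L\alpha)+4\ddot\rho,\qquad \delta{\cal E}=-\frac{4q}{a^4}\rho .
\]
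This gives
\begin{equation}
\delta\kappa+\frac{\delta k}2=\frac{L\alpha+2a^2\ddot\rho+(\mu^2+4q/a^2-\chi\Lambda)\rho}{2aN}+\frac{\chi\zeta}{2}. \label{dkappa}
\end{equation}

On the other hand, varying the action (\ref{action}) and linearizing, we find
\begin{align}
8\pi\,\delta\sigma&=-\frac{c_1L}{a}\rho-\sum\frac{af'-2f}{aN}\rho, \label{ds}\\
8\pi\,\delta p&=\frac{c_1}{2a}(L\alpha+2a^2\ddot\rho)+\frac{c_2L}{2a}\rho\nonumber\\
&\quad+\sum\frac{a^2f''+af'-2f-\chi af'}{2aN}\rho+8\pi p_{\cal A}. \label{dp}
\end{align}
The term $p_{\cal A}=-c_0(\delta\ddot{\cal A}+\omega_0^2\delta{\cal A})$ comes from $I_0$ and is present only for $l=0$.

We insert (\ref{dk})--(\ref{dp}) in the Israel conditions (\ref{israel}). Because of (\ref{coef}) and the identity $a^2f''-2f=-2+4q/a^2$, all the terms in $\alpha$ and $\rho$ cancel. What remains is
\begin{equation}
\zeta_++\zeta_-=0,\qquad \chi_+\zeta_++\chi_-\zeta_-=16\pi p_{\cal A}. \label{key}
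\end{equation}
Here the asymmetry is used. For $l\ge1$ the right hand side vanishes, and (\ref{asym}) gives $\zeta_+=\zeta_-=0$. Property (S2) gives $\psi=0$ on each face. Thus
\begin{equation}
Z_\pm=\varphi_\pm=0\qquad\hbox{at } r=a. \label{dir}
\end{equation}

It remains to find the motion of the shell. By (\ref{master}) and (\ref{dir}), $Z_{xx}=0$ at $r=a$. Equations (\ref{h}) and (\ref{K}) then give, at $r=a$,
\[
K=2Z_x,\qquad H+\chi K=2J,\qquad J\equiv\frac1\Lambda\Big(\mu^2Z_x-\frac{4q}{a}\varphi_x\Big).
\]
So (\ref{cont}) requires $\alpha-\chi_\pm\rho=-J_\pm$, and its unique solution is
\begin{equation}
\rho=\frac{J_+-J_-}{\chi_+-\chi_-},\qquad
\alpha=\frac{\chi_-J_+-\chi_+J_-}{\chi_+-\chi_-},\qquad
\xi_\pm=a\,(\rho-\partial_xZ_\pm). \label{motion}
\end{equation}

Conversely, any two solutions of (\ref{master}) and (\ref{dir}), completed by (\ref{motion}), satisfy all the junction conditions. The polar perturbations of the wormhole are therefore exactly two independent, well posed Dirichlet problems. The throat deforms only in response to the waves that reach it. Note that (\ref{dir}) does not fix the induced metric, so the shell is not a wall of the kind found unstable in [15].

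\section*{5. Linearized Stability in all multipoles:}

We consider smooth perturbations whose master functions initially vanish for large $r$. The identities below also hold for data that decay exponentially.

\subsection*{Polar modes with $l\ge2$ and $q\ge0$}

We use a matrix form of Chandrasekhar's decomposition of the potential [23]:
\begin{equation}
f(U-PB)=W_x+W^2+C, \label{fact}
\end{equation}
\[
W=\frac{f\,(rB-4q)}{r^3\Lambda},\qquad C=\frac{Lf\,(\mu^2r+6m-B)}{r^3\Lambda}.
\]
It holds for either sign of $q$. To check it, one uses $B^2=6mB+4q\mu^2$ and compares the coefficients of $B$ and of the unit matrix.

In the variables $\Psi=(\mu Z,\,2\sqrt{|q|}\,\varphi)$, the matrices $B$, $W$ and $C$ are symmetric, and
\[
\mu^2r+6m-B=\begin{pmatrix}\mu^2r&-2\mu\sqrt q\\-2\mu\sqrt q&\mu^2r+6m\end{pmatrix}.
\]
This matrix has positive trace and determinant $\mu^2r^2\Lambda>0$. Its smaller eigenvalue is at least the determinant divided by the trace. Hence
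\[
C\ge\frac{L\mu^2f}{r(2\mu^2r+6m)}>0 .
\]
Since $\Psi=0$ at $x=0$, equations (\ref{master}) and (\ref{fact}) show that the positive energy
\begin{equation}
{\cal H}=\int_0^\infty\big(|\Psi_t|^2+|\Psi_x-W\Psi|^2+\Psi\cdot C\Psi\big)dx \label{energy}
\end{equation}
is conserved. No condition on $a$ other than $a>r_h$ is needed.

\subsection*{Polar modes with $l\ge2$ and $q=-Q<0$}

This is the sign of the tidal charge studied in [10]. In the same variables $\Psi$, the potential is now a sum ${\sf S}+{\sf A}$ of a symmetric and an antisymmetric matrix, and the preceding argument fails. Put $s=m/r$, $z=Q/r^2$ and $\hat P=r^3P$. Then
\[
{\sf S}=\frac f{r^2}\begin{pmatrix}v_1&0\\0&v_2\end{pmatrix},\qquad
{\sf A}=\frac{2\mu\sqrt z\,f\hat P}{r^2}\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
\[
v_2=L-\frac{8zf}{\Lambda}-4z\hat P,\qquad v_1=v_2-6s\hat P .
\]
We assume that
\begin{equation}
\frac{8m}{a}+\frac{19Q}{a^2}\le1, \label{range}
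\end{equation}
so that $8s+19z\le1$ for all $r\ge a$.

We use a weighted multiplier of the type introduced by Dafermos and Rodnianski [24]. Let $\Phi=\Psi_t+\Psi_x$. The wave equation is $\Phi_t-\Phi_x+({\sf S}+{\sf A})\Psi=0$. We multiply it by $2r\Phi$, integrate, and use $\Psi=0$ at $x=0$. For the functional
\begin{equation}
{\cal F}=\int_0^\infty r\,\big(|\Phi|^2+\Psi\cdot{\sf S}\Psi\big)dx, \label{F}
\end{equation}
we obtain
\begin{equation}
\frac{d{\cal F}}{dt}=-a|\Phi|^2_{x=0}-\int_0^\infty\Big[f|\Phi|^2-f\,\Psi\cdot(r{\sf S})'\Psi+2r\,\Phi\cdot{\sf A}\Psi\Big]dx .
\end{equation}
On completing the square in $\Phi$, we see that the integrand is non-negative if
\begin{equation}
(f-rf')v_i-f\,rv_i'\ \ge\ 4\mu^2z\hat P^2,\qquad i=1,2. \label{need}
\end{equation}

We now prove (\ref{need}) for all $l\ge2$, that is, for $\mu^2\ge4$ and $L\ge6$. Let $y=-r\Lambda'=6s+8z$. From (\ref{range}),
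\[
\tfrac34\le f\le1,\qquad 0\le rf'\le\tfrac14,\qquad 0\le y\le\tfrac34,\qquad \mu^2\le\Lambda<L .
\]
Since $\hat P=2L/\Lambda-1-2fy/\Lambda^2$, it follows that
\[
0<\hat P\le1+\frac4{\mu^2}\le2,\qquad
r\hat P'=\frac2{\Lambda^2}\Big[y\Big(L-rf'-\frac{2fy}{\Lambda}\Big)+f(6s+16z)\Big]\ge0 .
\]
The function $f/\Lambda$ also increases with $r$. Therefore
\[
v_i\ge L-10z-12s\ge L-\tfrac32,\qquad
rv_i'\le\frac{16zf}{\Lambda}+(8z+6s)\hat P\le20z+12s .
\]
Further, $f-rf'=1-4s-3z$ lies in $[\frac12,1]$, and
\[
4\mu^2z\hat P^2\le4z\Big(\mu^2+8+\frac{16}{\mu^2}\Big)\le4z(L+10).
\]
So the left side of (\ref{need}) exceeds the right side by at least
\[
L(1-4s-7z)-24s-70z\ \ge\ L\Big(1-8s-\frac{56}3z\Big)\ \ge\ 0 .
\]
This proves (\ref{need}). The lower bound on $v_i$ also shows that ${\sf S}$ is positive. Hence ${\cal F}$ is positive and never increases.

\subsection*{Polar modes with $l=1$}

There is no trace-free harmonic for $l=1$, so $h^b{}_b=0$ must be imposed as a gauge condition. The form (\ref{rw}) is preserved by the vector field $\eta\,\partial^AY\partial_A-r^2Y\nabla^b\eta\,\partial_b$, with the index $A$ raised on the unit sphere. This changes $h^b{}_b$ by $-2\nabla^b(r^2\nabla_b\eta)$. We make $h^b{}_b$ vanish by solving a wave equation for $\eta$ with $\eta=0$ at $r=a$. The coordinates on the shell are then unchanged, and all of section 4 applies with $\mu=0$.

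The remaining gauge freedom is $Z\to Z-r\eta$, $\varphi\to\varphi$, where $\Box(r\eta)=f'\eta$ and $\eta=0$ at $r=a$. For $\mu=0$ one has $U-6mP=f'/r$. By (\ref{master}), the combination $Z+2q\varphi/(3m)$ obeys the same equation and boundary condition as $r\eta$, so it can be gauged away. For $q=0$ nothing is left.

For $q\ne0$, the function $\varphi$ obeys $\Box\varphi=U\varphi$. The decomposition (\ref{fact}) applies with $B$ replaced by its eigenvalue $0$, which gives $C=12mf/(r^3\Lambda)>0$. Thus $\varphi$ has a positive conserved energy of the form (\ref{energy}), for either sign of $q$.

\subsection*{Spherical modes}

In spherical symmetry, conservation of (\ref{type}) makes $R^4{\cal E}$ constant, and (S2) fixes its value as $q$. By (\ref{id1}) the mass function is constant too. Each side is therefore of the form (\ref{bh}), with a constant shift $\delta m$ of its mass.

From $k=(2/R)\sqrt{f(R)+\dot R^2}$ we recover (\ref{dk}) and (\ref{dkappa}), with $L=0$ and $\zeta=2\,\delta m/(a^2N)$. The first equation of (\ref{key}) relates the two constants $\delta m_\pm$. The second becomes
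\begin{equation}
\delta\ddot{\cal A}+\omega_0^2\,\delta{\cal A}=-\frac1{16\pi c_0}\sum\chi\zeta=\hbox{const}.
\end{equation}
The radius of the throat performs bounded harmonic oscillations.

\subsection*{Axial modes}

In the Regge-Wheeler gauge, $\delta g_{bA}=w_b\,\epsilon_A{}^B\partial_BY$. Consider the two 1-forms that span the timelike eigenplane of the tidal field. By the Frobenius condition in (T), their angular components are curl free. Being axial, these components vanish, and so $\delta G^b{}_A=0$. With $\Gamma=r^4[\partial_t(w_r/r^2)-\partial_r(w_t/r^2)]$, the field equations are [21]
\begin{equation}
\partial_t\Gamma=-\mu^2fw_r,\qquad f\,\Gamma'=-\mu^2w_t . \label{ax}
\end{equation}
No scalar is perturbed in this sector, so (\ref{israel}) and (S2) hold identically. The only condition is (S1), which gives $w_t=0$ on each face.

For $l\ge2$ we obtain
\[
\Gamma_{tt}=r^2\Big(\frac{\Gamma_x}{r^2}\Big)_x-\frac{\mu^2f}{r^2}\Gamma,\qquad \Gamma_x=0\ \hbox{ at }x=0 .
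\]
For either sign of $q$, this problem has the positive conserved energy
\begin{equation}
\int_0^\infty\Big(\Gamma_t^2+\Gamma_x^2+\frac{\mu^2f}{r^2}\Gamma^2\Big)\frac{dx}{r^2}. \label{axen}
\end{equation}
For $l=1$, (\ref{ax}) says that $\Gamma$ is constant. Up to gauge, this is a stationary slow rotation.

\subsection*{The stability result}

Each of the functionals (\ref{energy}), (\ref{F}) and (\ref{axen}) bounds the $L^2$ norm of its master function on any interval $a\le r\le r_1$, for all $t\ge0$. Time derivatives of a solution solve the same problem, so they are bounded in the same way. The wave equations then bound the $x$ derivatives, and the Sobolev inequality gives pointwise bounds on all derivatives.

By (\ref{h}), (\ref{K}), (\ref{motion}) and (\ref{ax}), the metric, the tidal field and the deformation of the shell are bounded. So are the surface stresses, by the Israel conditions. All the constants grow at most polynomially with $l$, while the harmonic coefficients of smooth data decrease faster than any power of $l$. The bounds can therefore be summed over all harmonics.

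Finally, an exponentially growing mode that is bounded at spatial infinity decays exponentially in $x$. Its functional would be finite and would grow, which is impossible. We have proved the following.

\medskip
\noindent{\bf Theorem.} {\it Join two exteriors (\ref{bh}), with $m_\pm>0$ and $q_\pm\le m_\pm^2$, at a radius $a$ outside both horizons where $\chi_+\ne\chi_-$. Let the exteriors obey (T) and the shell obey (S1)--(S3). On any side with $q=-Q<0$, suppose that $8m/a+19Q/a^2\le1$. Then the wormhole has no exponentially growing mode, for any $l\ge0$ and either parity. Moreover, every smooth linear perturbation whose master functions initially vanish at large $r$ remains bounded for all $t\ge0$, up to gauge, on the shell and on every bounded range of $r$.}

\section*{6. Summary and Discussions:}

We have extended the stability of the tidal charged thin shell wormhole from the single mode $l=0$ treated in [10] to all linear perturbations. Two changes were needed: the sides are unequal, and the fluid on the shell is replaced by the medium (S1)--(S3). For $q_\pm\ge0$, every throat radius that satisfies (\ref{asym}) is allowed, and for equal tidal charges and unequal masses this means every radius outside the horizons. For negative tidal charge, the relation $2m/r_h+Q/r_h^2=1$ shows that (\ref{range}) holds whenever $a\ge4.4\,r_h$, however large $Q/m^2$ may be. At such radii, the fluid shell of [10] needs $\beta^2<0$ even for radial stability.

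The total amount of exotic matter, measured as in [10], is
\begin{equation}
\Omega=4\pi a^2\sigma_0=-a\sum\sqrt{1-\frac{2m}{a}+\frac{q}{a^2}}\,.
\end{equation}
It was noted in [10] that $\Omega$ tends to zero as the throat approaches the horizon. For $q_\pm\ge0$, the theorem shows that this limit can be approached without losing stability in any multipole. For example, take $q_\pm=0$ and $m_\pm=\frac a2(1-\varepsilon_\pm^2)$ with $0<\varepsilon_+<\varepsilon_-<1$. Then $\Omega=-a(\varepsilon_++\varepsilon_-)$ is as small as we please, although the pressure $p_0$ becomes large. This example has two Schwarzschild ends and needs no assumption about the bulk.

The result has the following limitations. For $q\ne0$ it rests on the closure (T), and, as in [3] and [10], no five dimensional metric is constructed. The bound (\ref{range}) is only sufficient, and we make no claim for negative tidal charge at smaller radii. The shell is an idealized exotic medium: its energy density is negative, and its constraints and area term act instantaneously along it. Its action is matched to the background so as to produce the cancellation in (\ref{key}), and we have not shown that stability survives a change of these coefficients. Whether a shell with finite signal speeds can do the same, and whether the wormhole is stable beyond linear order, are left open.

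\end{document}
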